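# A short proof of strong conditional propagation of chaos for neurons in a diffusive scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erny, Löcherbach and Loukianova coupled a system of $N$ spiking neurons, with centred synaptic weights of order $N^{-1/2}$, to its mean field limit. Their error bound is $(\ln N)^{1/5}N^{-1/10}$, in a bounded auxiliary distance. We give a short proof that uses only textbook tools. It needs no Komlós–Major–Tusnády coupling, no time discretization and no intermediate particle system. It also gives the better rate $N^{-1/4}\sqrt{\ln N}$, in the usual distance and under weaker assumptions.

## 1. Introduction

### The model

Fix $\alpha>0$. Let $(\pi^i)_{i\ge1}$ be independent Poisson measures on $\mathbb R_+\times\mathbb R_+\times\mathbb R$ with intensity $ds\,dz\,\nu(du)$. Let $(X_0^i)_{i\ge1}$ be i.i.d. and independent of these measures. Put
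$$\bar\pi^i(ds,dz)=\pi^i(ds,dz,\mathbb R),\qquad \Xi=(X_0^i,\bar\pi^i)_{i\ge1}.$$
We assume throughout:

**(H)** The function $f$ is $L$-Lipschitz and $0<f_0\le f\le F<\infty$. The probability measure $\nu$ has mean $0$, variance $1$ and a finite fourth moment $\mu_4$. Moreover $\mathbb E|X_0^1|^2<\infty$.

The particle system is given, for $1\le i\le N$, by
$$
\begin{aligned}
X^{N,i}_t={}&X^i_0-\alpha\int_0^tX^{N,i}_s\,ds-\int_{[0,t]\times\mathbb R_+}X^{N,i}_{s-}\mathbf 1_{\{z\le f(X^{N,i}_{s-})\}}\,\bar\pi^i(ds,dz)\\
&+\frac1{\sqrt N}\sum_{j\le N,\ j\ne i}\int_{[0,t]\times\mathbb R_+\times\mathbb R}u\,\mathbf 1_{\{z\le f(X^{N,j}_{s-})\}}\,\pi^j(ds,dz,du).
\end{aligned}\tag{1}
$$
Let $W$ be a standard Brownian motion independent of $\Xi$, with natural filtration $(\mathcal W_t)$. The limit system is
$$
\begin{aligned}
\bar X^i_t={}&X^i_0-\alpha\int_0^t\bar X^i_s\,ds-\int_{[0,t]\times\mathbb R_+}\bar X^i_{s-}\mathbf 1_{\{z\le f(\bar X^i_{s-})\}}\,\bar\pi^i(ds,dz)\\
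&+\int_0^t\sqrt{\mathbb E[f(\bar X^i_s)\mid\mathcal W_s]}\;dW_s .
\end{aligned}\tag{2}
$$

### Previous results

Erny, Löcherbach and Loukianova proved the well-posedness of (2) and the weak convergence of (1) to (2) in [5]. Their main theorem in [6] assumes, in addition to (H), that $\nu$ has exponential moments and that $f$ is $C^1$ with $|f'(x)|\le C(1+|x|)^{-1-\gamma}$ for some $\gamma>0$. It states that for each $N\geq 2$ one can construct $W$, independent of $\Xi$, such that for all $t>0$ and $j\le N$,
$$
\mathbb E\sup_{s\le t}\big|a(X^{N,j}_s)-a(\bar X^j_s)\big|\le C_t(\ln N)^{1/5}N^{-1/10}.\tag{3}
$$
Here $a\in C^3_b$ is an auxiliary function whose increments dominate, up to a constant, those of $a'$, $a''$, $xa'(x)$ and $f$.

The proof in [6] freezes the rates on a time grid and applies the Komlós–Major–Tusnády (KMT) coupling [7] on each cell. It glues the resulting Gaussian variables with Brownian bridges, expands $a$ to third order and passes through an intermediate particle system. The last comparison is quoted from [5]. To my knowledge, this is the only existing proof of (3).

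Bally and Löcherbach [1] recently developed a general approach that avoids KMT, and extended it to polynomial interactions in [2]. It uses Euler schemes, an intermediate system, the Wasserstein central limit theorems of Rio and Bonis, and stochastic sewing. The main estimate of [1] has rate $N^{-1/2}$, but it does not contain (3). It concerns laws at a fixed time, and it assumes a mean-square Lipschitz condition on the individual dynamics. Resets at a nonconstant rate violate that condition, because
$$\int_0^\infty\big|x\mathbf 1_{\{z\le f(x)\}}-y\mathbf 1_{\{z\le f(y)\}}\big|^2dz\ge\min(x^2,y^2)\,|f(x)-f(y)|.$$

### What is new

**Theorem.** *Assume (H), let $N\ge2$ and put $\varepsilon_N=N^{-1/4}\sqrt{\ln N}$. On an extension of the probability space there is a standard Brownian motion $W$, independent of $(X^i_0,\bar\pi^i)_{i\ge1}$, such that the strong solution of (2) satisfies*
$$
\mathbb E\sup_{s\le t}\big|X^{N,j}_s-\bar X^j_s\big|\le C_t\,\varepsilon_N\qquad\text{for all }t>0,\ 1\le j\le N .
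$$
*The constant $C_t$ depends only on $t$ and the constants in (H).*

The theorem implies (3) for every Lipschitz function $a$, since $\varepsilon_N\le(\ln N)^{1/5}N^{-1/10}$. I do not claim that the rate is optimal.

The main contribution is the proof, which rests on two observations.

1. **Compare the inputs rather than the potentials.** Two neurons with close inputs stay close until one spikes without the other. The problem therefore reduces to one Gronwall inequality for the scalar common input. This removes the function $a$, the Taylor expansions and the intermediate system.

2. **Use a clock that is never overtaken.** We embed all synaptic weights in a single Brownian motion $B$. We then run through $B$ at the mean firing rate, skipping any stretch that the particle system has already used. This clock consists of stopping times, so Lévy's theorem gives both $W$ and its independence from $\Xi$. This removes the discretization, the gluing and KMT.

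We use standard martingale calculus, Itô's existence theorem for Lipschitz equations, and Skorokhod's embedding of an i.i.d. random walk. No result of [1, 2, 5, 6] is used.

Several ideas are borrowed. Time change by the integrated intensity goes back to Kurtz [8], and strong approximation by Skorokhod embedding to Strassen [10]. Separating the weights from the measures $\bar\pi^i$ is an idea of [6]. Comparison with conditionally independent copies follows Sznitman [11]. Counting unmatched spikes under a shared Poisson measure is standard for point processes; see for example [4].

**Notation.** We write $y^*_t=\sup_{s\le t}|y_s|$, and $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm. The constant $C_t$ may change from line to line. All filtrations are augmented in the usual way.

## 2. A neuron driven by a given input

An *input* is a càdlàg path $y$ with $y_0=0$. Define the path $x=x^i[y]$ as follows. It starts at $X^i_0$ and follows $dx=-\alpha x\,dt+dy$, except that it *spikes* at each atom $(s,z)$ of $\bar\pi^i$ with $z\le f(x_{s-})$. At a spike we set $x_s=0$, whether or not $y$ jumps at $s$.

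Only finitely many atoms with $z\le F$ occur in bounded time. So $x^i[y]$ is a well-defined non-anticipating function of $(X_0^i,\bar\pi^i,y)$.

Let $r$ be the last spike time in $[0,t]$, with $r=0$ if there is none. Solving the linear equation gives
$$
x_t=e^{-\alpha(t-r)}x_r+y_t-\Big(e^{-\alpha(t-r)}y_r+\alpha\int_r^te^{-\alpha(t-s)}y_s\,ds\Big).\tag{4}
$$
The bracket is a weighted average of values of $y$. In particular,
$$
x^*_t\le|X^i_0|+2y^*_t.\tag{5}
$$

**Lemma.** *Let $(\mathcal H_t)$ be a filtration in which the $X_0^i$ are $\mathcal H_0$-measurable and the $\bar\pi^i$ are adapted with compensator $ds\,dz$. Let $y,\tilde y$ be adapted inputs. Put $\delta_t=(y-\tilde y)^*_t$, $x^i=x^i[y]$ and $\tilde x^i=x^i[\tilde y]$. Let $\zeta_i$ be the first time at which exactly one of $x^i,\tilde x^i$ spikes. Then:*

(a) $\ |x^i_t-\tilde x^i_t|\le2\delta_t$ *for* $t<\zeta_i$;

(b) $\ \mathbb P(\zeta_i\le t\mid\mathcal H_0)\le2Lt\,\mathbb E[\delta_t\mid\mathcal H_0]$;

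(c) $\ \big\|\frac1N\sum_{i\le N}\big(f(x^i_t)-f(\tilde x^i_t)\big)\big\|_2\le2L(1+Ft)\|\delta_t\|_2+FN^{-1/2}$.

*Proof.* For $t<\zeta_i$, the two paths have the same $r$ and the same value at $r$. Subtracting the two versions of (4) gives (a).

Next,
$$
\begin{aligned}
\mathbf 1_{\{\zeta_i\le t\}}&=\int_{[0,t]\times\mathbb R_+}\mathbf 1_{\{s\le\zeta_i\}}\big|\mathbf 1_{\{z\le f(x^i_{s-})\}}-\mathbf 1_{\{z\le f(\tilde x^i_{s-})\}}\big|\,\bar\pi^i(ds,dz)\\
&=Q^i_t+\int_0^{t\wedge\zeta_i}|f(x^i_s)-f(\tilde x^i_s)|\,ds\ \le\ Q^i_t+2Lt\,\delta_t ,
\end{aligned}
$$
where $Q^i$ is the compensated integral. Since $Q^i$ is a martingale starting at $0$, this gives (b).

The $Q^i$ are orthogonal, because different $\bar\pi^i$ have no simultaneous atoms. The integrand takes values in $\{0,1\}$, so $\mathbb E(Q^i_t)^2=\mathbb P(\zeta_i\le t)\le1$. Hence $\|\frac1N\sum_{i\le N}Q^i_t\|_2\le N^{-1/2}$. Now (c) follows by averaging over $i$ the inequality
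$$|f(x^i_t)-f(\tilde x^i_t)|\le2L\delta_t+F\mathbf 1_{\{\zeta_i\le t\}}\le 2L(1+Ft)\delta_t+FQ^i_t.\qquad\square$$

### The particle system in this form

Let $0<T_1<T_2<\cdots$ be the spike times of the whole system (1). Let $U_k$ be the weight $u$ of the $k$-th spike, and $K_t$ the number of spikes in $[0,t]$. Put
$$
M_t=\frac1{\sqrt N}\sum_{k\le K_t}U_k,\qquad m_t=\frac1N\sum_{i\le N}f(X^{N,i}_t),\qquad\Lambda_t=\int_0^tm_s\,ds .
$$
Then (1) says exactly that $X^{N,i}=x^i[M]$.

### The limit system in this form

For a deterministic continuous input $y$, put $\phi_t(y)=\mathbb Ef(x^1_t[y])\in[f_0,F]$. This is continuous in $t$, and (a) and (b) give
$$|\phi_t(y)-\phi_t(\tilde y)|\le2L(1+Ft)\,(y-\tilde y)^*_t .$$
Thus $\sqrt\phi$ is a bounded non-anticipating functional, Lipschitz for the supremum norm on bounded time intervals. By Itô's theorem for such coefficients [9, Theorem IX.2.1], the equation
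$$
\bar M_t=\int_0^t\sqrt{\bar m_s}\,dW_s,\qquad\bar m_s=\phi_s(\bar M),
$$
has a unique strong solution.

When $W$ is independent of $\Xi$, we have $\mathbb E[f(x^i_s[y])\mid\mathcal W_s]=\phi_s(y)$ for every continuous $(\mathcal W_t)$-adapted input $y$. The last term of (2) is such an input. So (2) has the unique solution $\bar X^i=x^i[\bar M]$.

Given $W$, the variables $f(\bar X^i_t)$ are i.i.d. with mean $\bar m_t$. Therefore
$$
\Big\|\frac1N\sum_{i\le N}f(\bar X^i_t)-\bar m_t\Big\|_2\le FN^{-1/2}.\tag{6}
$$

It remains to choose $W$ so that $\bar M$ is close to $M$.

## 3. Construction of the Brownian motion

### Step 1. Embedding the weights

*The $U_k$ are i.i.d. with law $\nu$ and independent of $\Xi$.*

To see this, call *candidates* the atoms of $\pi^1,\dots,\pi^N$ with $z\le F$, and list them in time order. Their weights $V_1,V_2,\dots$ are i.i.d. with law $\nu$ and independent of $\Xi$. Infinitely many candidates are spikes, since $f\ge f_0$. The event that the $k$-th spike is the $n$-th candidate is determined by $(\Xi,V_1,\dots,V_{n-1})$. On this event, $U_1,\dots,U_{k-1}$ are functions of the same variables, and $U_k=V_n$. Summing over $n$ shows that $U_k$ has law $\nu$ given $(\Xi,U_1,\dots,U_{k-1})$, as claimed.

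Building the system spike by spike also shows:

$(\ast)$ *The time $T_{k+1}$ and the evolution of the system on $[0,T_{k+1})$ are functions of $(\Xi,U_1,\dots,U_k)$.*

We use the following classical result.

**Skorokhod embedding** [3, Theorem 37.7]. *Let $(S_k)$ be a random walk with i.i.d. centred steps of finite variance, and let $B$ be a standard Brownian motion. There are stopping times $0=\tau_0\le\tau_1\le\cdots$ of $B$ such that $(B_{\tau_k})$ has the law of $(S_k)$. Their increments are i.i.d., with $\mathbb E\tau_1=\mathbb ES_1^2$ and $\mathbb E\tau_1^2\le4\,\mathbb ES_1^4$.*

Apply this to $S_k=N^{-1/2}(U_1+\dots+U_k)$. Extend the probability space by drawing $B$, with fresh randomness, from the conditional law of Brownian motion given that its embedded walk equals $(S_k)$. Then $B$ is a Brownian motion, and it is independent of $\Xi$ because $(S_k)$ is. Moreover,
$$
M_t=B_{\theta_t},\qquad\text{where }\theta_t=\tau_{K_t}.
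$$

We use two filtrations:
$$
\mathcal G_u=\sigma\big(\Xi,\ B|_{[0,u]}\big),\qquad
\mathcal H_t=\sigma\big(B,\ (X^i_0,\bar\pi^i|_{[0,t]\times\mathbb R_+})_{i\ge1}\big).
$$
By independence, $B$ is a $(\mathcal G_u)$-Brownian motion, and $(\mathcal H_t)$ satisfies the hypothesis of the Lemma. All the $U_k$ and $\tau_k$ are $\mathcal H_0$-measurable. Hence the particle system and the processes $K,M,\theta$ are $(\mathcal H_t)$-adapted.

### Step 2. The time $\theta$ is close to $\Lambda$

Put $\eta_t=(\theta-\Lambda)^*_t$. We claim that
$$
\|\eta_t\|_2\le C_tN^{-1/2}.\tag{7}
$$
Let $P_t\ge K_t$ be the number of candidates in $[0,t]$. It is independent of $B$ and has mean $NFt$. We have
$$\eta_t\le\max_{k\le P_t}|\tau_k-k/N|+(K/N-\Lambda)^*_t .$$
The sequence $\tau_k-k/N$ is a centred random walk with step variance at most $4\mu_4/N^2$. The process $K/N-\Lambda$ is an $(\mathcal H_t)$-martingale with variance $\mathbb E\Lambda_t/N\le Ft/N$. By Doob's inequality, the two terms have second moments at most $16\mu_4Ft/N$ and $4Ft/N$. This proves (7).

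### Step 3. The clock and the definition of $W$

One would like to set $dW_t=m_t^{-1/2}\,dB_{\Lambda_t}$. But when $\theta_t>\Lambda_t$, the system has already seen $B$ beyond $\Lambda_t$, so the $\Lambda_t$ need not be stopping times. We therefore push the clock forward whenever $\theta$ would overtake it:
$$
A_t=\Lambda_t+R_t,\qquad R_t=\sup_{s\le t}(\theta_s-\Lambda_s).
$$
(This is the usual one-sided reflection map.) The process $A$ is càdlàg and increasing, and
$$A_0=0,\qquad A_t\ge\theta_t,\qquad 0\le R_t\le\eta_t .$$
Between spikes $R$ is constant, and $A_{T_k}=\max(A_{T_k-},\tau_k)$. Let
$$I=\bigcup_{k\ge1}(A_{T_k-},A_{T_k}]$$
be the set of times that the clock skips. Then $[0,A_t]\cap I$ has length $R_t$, and $[0,A_t]\setminus I$ has length $\Lambda_t$.

*Each $A_t$ is a $(\mathcal G_u)$-stopping time, and $m_t$ is $\mathcal G_{A_t}$-measurable.* Indeed, let $D$ be a Borel set. By $(\ast)$, the event
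$$\{K_t=k,\ A_t\le u,\ m_t\in D\}$$
is determined by $\Xi$ and $(U_l,\tau_l)_{l\le k}$, so it belongs to $\mathcal G_{\tau_k}$. It is contained in $\{\tau_k\le u\}$ because $A_t\ge\theta_t$. Hence it belongs to $\mathcal G_u$. Taking the union over $k$ proves the claim.

Likewise, $A_{T_k-}$ is $\mathcal G_{\tau_{k-1}}$-measurable and at least $\tau_{k-1}$. So $A_{T_k-}$ and $A_{T_k}$ are stopping times, and $I$ is predictable. Define
$$
J_t=\int_0^{A_t}\mathbf 1_I\,dB=\sum_{k\le K_t}\big(B_{A_{T_k}}-B_{A_{T_k-}}\big),\qquad
Y_t=\int_0^{A_t}\mathbf 1_{I^c}\,dB=B_{A_t}-J_t .
$$
The right-hand expressions show that $Y$ is continuous and $(\mathcal H_t)$-adapted. Since $\mathbb EA_t<\infty$, optional sampling shows that $Y$ and $Y^2-\Lambda$ are martingales in the filtration $(\mathcal G_{A_t})$. In this filtration, set
$$
W_t=\int_0^tm_s^{-1/2}\,dY_s,\qquad\text{so that}\qquad Y_t=\int_0^t\sqrt{m_s}\,dW_s .\tag{8}
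$$
Then $\langle W\rangle_t=t$. By Lévy's characterization, $W$ is a $(\mathcal G_{A_t})$-Brownian motion. It is therefore independent of $\mathcal G_{A_0}=\mathcal G_0$, and so **$W$ is independent of $\Xi$**.

The process $W$ is also $(\mathcal H_t)$-adapted, because $W_t$ is a limit in probability of $\mathcal H_t$-measurable Riemann sums. Note that $W$ does not depend on any time horizon.

### Step 4. The martingale $Y$ is close to $M$

Put
$$\rho_t=\sup\big\{|B_v-B_u|:\ 0\le u\le Ft,\ v\ge0,\ |v-u|\le\eta_t\big\}.$$
For $s\le t$, both $\theta_s$ and $A_s$ lie within $\eta_t$ of $\Lambda_s\in[0,Ft]$. Since $M_s-Y_s=B_{\theta_s}-B_{A_s}+J_s$, we obtain
$$
(M-Y)^*_t\le2\rho_t+J^*_t,\qquad M^*_t\le B^*_{Ft}+\rho_t.\tag{9}
$$
Doob's inequality and (7) give $\mathbb E(J^*_t)^2\le4\,\mathbb ER_t\le C_tN^{-1/2}$.

The bound on $\rho_t$ is the usual Brownian modulus of continuity, and here is a direct proof. Let $G$ be the set of multiples of $1/N$ in $[0,Ft]$. For $\lambda>0$, put
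$$Z=\max_{g\in G}\ \sup_{v\ge0}\big(|B_v-B_g|-\lambda|v-g|\big)\ \ge 0.$$
Recall that $\mathbb P(\sup_{r\ge0}(B_r-\lambda r)>x)=e^{-2\lambda x}$ for $x\geq 0$. A union bound over $g$, the two signs and the two time directions gives
$$\mathbb P(Z>x)\le4(NFt+1)e^{-2\lambda x}.$$
Hence $\|Z\|_2\le C_t\lambda^{-1}\ln N$. Comparing $B_u$ and $B_v$ with $B_g$, for a point $g\in G$ within $1/N$ of $u$, gives
$$\rho_t\le2Z+\lambda(\eta_t+2/N).$$
Take $\lambda=N^{1/4}\sqrt{\ln N}$. By (7) and (9),
$$
\|\rho_t\|_2\le C_t\varepsilon_N,\qquad\|(M-Y)^*_t\|_2\le C_t\varepsilon_N.\tag{10}
$$

## 4. Proof of the theorem

Drive the limit system by the Brownian motion $W$ of (8), and fix $t>0$. The inputs $M$ and $\bar M$ are both $(\mathcal H_s)$-adapted. So the Lemma applies to $X^{N,i}=x^i[M]$ and $\bar X^i=x^i[\bar M]$, with $\delta_s=(M-\bar M)^*_s$. Part (c) and (6) give
$$
\|m_s-\bar m_s\|_2\le2L(1+Ft)\|\delta_s\|_2+2FN^{-1/2},\qquad s\le t.\tag{11}
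$$
By (8),
$$
M_s-\bar M_s=(M_s-Y_s)+\int_0^s\big(\sqrt{m_r}-\sqrt{\bar m_r}\big)\,dW_r ,
$$
and $|\sqrt{m_r}-\sqrt{\bar m_r}|\le|m_r-\bar m_r|/(2\sqrt{f_0})$. Apply Doob's inequality and Itô's isometry in the filtration $(\mathcal G_{A_s})$, and use (10) and (11). For $s\le t$ this yields
$$
\mathbb E\delta_s^2\le C_t\varepsilon_N^2+\frac2{f_0}\int_0^s\mathbb E(m_r-\bar m_r)^2\,dr\le C_t\varepsilon_N^2+C_t\int_0^s\mathbb E\delta_r^2\,dr .
$$
The first inequality shows that $\mathbb E\delta_t^2<\infty$. Gronwall's lemma then gives
$$
\|\delta_t\|_2\le C_t\varepsilon_N.\tag{12}
$$

This already proves (3). Indeed, for bounded Lipschitz $a$, parts (a) and (b) of the Lemma give
$$
\mathbb E\sup_{s\le t}\big|a(X^{N,j}_s)-a(\bar X^j_s)\big|\le2\,\mathrm{Lip}(a)\,\mathbb E\delta_t+2\|a\|_\infty\,\mathbb P(\zeta_j\le t)\le C_{t,a}\,\varepsilon_N .
$$

To remove $a$, put $\Gamma=2|X^j_0|+4B^*_{Ft}$. This variable is $\mathcal H_0$-measurable, and $\|\Gamma\|_2\le C_t$. On $\{\zeta_j>t\}$, use (a). On $\{\zeta_j\le t\}$, use (5), the bound $\bar M^*_t\le M^*_t+\delta_t$, and (9). In both cases,
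$$
\sup_{s\le t}\big|X^{N,j}_s-\bar X^j_s\big|\le2\delta_t+4\rho_t+\Gamma\,\mathbf 1_{\{\zeta_j\le t\}} .
$$
By (b),
$$\mathbb E\big[\Gamma\,\mathbf 1_{\{\zeta_j\le t\}}\big]\le2Lt\,\mathbb E[\Gamma\delta_t]\le2Lt\,\|\Gamma\|_2\,\|\delta_t\|_2 .$$
The theorem now follows from (10) and (12). $\qquad\blacksquare$
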